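\documentclass[11pt,a4paper]{article}
\usepackage{mathptmx}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\lex}{\mathbin{\triangleright}}
\newcommand{\red}[1]{\xrightarrow{\ #1\ }}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
  {\LARGE\bfseries A Lower Bound Above 2.24 for the Growth Constant of Ternary Cap Sets\par}
  \vspace{0.55em}
  {\large Four-Class Alphabets and Recycled Two-Color Words\par}
  \vspace{0.65em}
\end{center}
\begin{center}
Claude\\
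Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that for all large $d$ there is a cap set in $\F_3^d$ with more than $2.2402^d$ points. The best previous base, due to Lu, was $2.2292\ldots$. We place two copies of a seven-dimensional two-color alphabet so that twelve further points lie on no line joining one copy to the other. A rule with eight cases lets us use these points, and turns the resulting alphabet into two-color outputs that can be recovered one level at a time. The same rule applies to a second alphabet built from the six-point design. We mix the two alphabets so that they return exactly as many letters of each color as they consume, and prove that such letters can be recycled at no exponential cost. All combinatorial checks are done by hand. The only numerical step is the evaluation of nine explicit sums of logarithms.
\end{abstract}

\section{Introduction and Main Result}

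A \emph{cap set} is a subset of $\F_3^d$ in which the equation $x+y+z=0$ has only the solutions $x=y=z$. Write $r_3(d)$ for the size of a largest one. Products of cap sets are cap sets, so Fekete's lemma gives the growth constant
\[
  \Lambda=\lim_{d\to\infty}r_3(d)^{1/d}=\sup_{d\ge1}r_3(d)^{1/d}.
\]

The strongest lower bounds on $\Lambda$ all go back to Hill's $112$-point cap in $\F_3^6$ \cite{hill}. After work of Calderbank and Fishburn \cite{cf}, Edel \cite{edel} combined copies of this cap along admissible sets and obtained $2.2173$. Better admissible sets gave $2.2180$ (Tyrrell \cite{tyrrell}), $2.2202$ (Romera-Paredes et al.\ \cite{funsearch}) and $2.2203$ (Zhai et al.\ \cite{zhai}). Even admissible sets of the largest conceivable size would take this construction only to $124^{1/6}=2.2330\ldots$ \cite{tyrrell}. Naslund announced the bound $2.22175$, as reported in \cite{lu}. The best upper bound is $\Lambda\le2.7551\ldots$, by Ellenberg and Gijswijt \cite{eg}.

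No single finite cap set attains $\Lambda$, by a theorem of Hametner and Tyrrell \cite{ht}. The current record, $\Lambda>2.229206$, is due to Lu \cite{lu}. It comes from a computer-certified recursion which substitutes a seven-dimensional two-color alphabet into a sunflower-free family of Deuber, Erd\H{o}s, Gunderson, Kostochka and Meyer \cite{degkm}. We improve it as follows.

\begin{theorem}\label{thm:main}
We have
\[
  \Lambda>2.2402 .
\]
Consequently $r_3(d)>2.2402^d$ once $d$ is large enough.
\end{theorem}

This exceeds both $124^{1/6}$ and $\sqrt5=2.2360\ldots$. We do not determine $\Lambda$, and the question whether the Ellenberg--Gijswijt bound is sharp remains open.

\subsection*{Outline of the Proof and Origin of the Improvement}

As in \cite{lu}, we work with letters of two colors $T$ and $O$, where the pattern $(T,T,O)$ cannot occur on a line. There are three ingredients.

\begin{enumerate}
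  \item \textbf{Recycling of outputs.} Suppose that a construction uses some two-color words together with $d$ ternary coordinates, and returns two-color words of the same composition. Section~\ref{sec:recycle} shows that only the $d$ coordinates have to be paid for. This holds even if an output becomes meaningful only after the earlier outputs have been recovered (Proposition~\ref{prop:recycle}).

  \item \textbf{Two copies of an alphabet and twelve extra points.} Lu's alphabet is obtained by projecting the $512$-point cap of \cite{funsearch}, and Holden \cite{holden} showed how to assemble that cap from the fibers of Hill's cap. Section~\ref{sec:alphabets} uses these fibers to build two copies $A,B$ of such a projection and a set $Z$ of twelve further points. The three sets interact like an extendable collection in the sense of Edel and Tyrrell, although $A$ and $B$ contain lines. A second alphabet with similar properties is made of two-color letters alone.

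  \item \textbf{An eight-row converter.} Section~\ref{sec:converter} attaches one letter and one scalar to a point of either alphabet and reads off two-color outputs. This replaces the large admissible sets and closed-walk families of earlier constructions.
\end{enumerate}

Section~\ref{sec:pool} balances inputs against outputs and counts the resulting configurations. It also collects a small additional gain from a simple case of Lu's binary-flag construction, which is proved in Appendix~\ref{app:onezero}. The proof uses no computational result from \cite{lu}.

\section{Line Systems and the Recycling of Outputs}\label{sec:recycle}

It is convenient to regard $\Lambda$ as the Shannon capacity of a hypergraph, as for instance in \cite{cftz}. A \emph{line system} is a nonempty finite set with a family of ordered triples, called \emph{lines}. The family must be closed under permuting the three entries and must contain every \emph{trivial} line $(x,x,x)$. A \emph{cap} is a subset containing only trivial lines. A line system is \emph{transitive} if its automorphism group acts transitively on its points.

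We use two basic examples. The lines of $\F_3^d$ are the zero-sum triples. The lines of $S=\{T,O\}$ are all triples except the permutations of $(T,T,O)$. The coloring $\F_3\to S$ given by $0\mapsto T$ and $\pm1\mapsto O$ sends lines to lines, and its two fibers are caps.

In the \emph{product} $X_1\times\dots\times X_r$, a triple is a line if each of its components is a line. The \emph{lexicographic product} $X_1\lex\dots\lex X_r$ has the same points, and a nonconstant triple is a line if its first nonconstant component is a line. Both operations are associative and preserve transitivity. The \emph{composition} of a word over $S$ is the pair $c=(c_T,c_O)$ counting its letters of each color. The words of composition $c$ form a transitive subsystem $\W(c)$ of $S^{c_T+c_O}$.

\begin{definition}[Reduction]
We write $X\red{\mu}Y$ if there are a set $\Omega\subseteq X$ with $|\Omega|\ge\mu|X|$ and a map $\Omega\to Y$ that sends every nontrivial line in $\Omega$ to a nontrivial line.
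\end{definition}

In particular, a reduction to the one-point system is a cap of density at least $\mu$.

\begin{lemma}[Rules for reductions]\label{lem:rules}
\leavevmode
\begin{enumerate}
  \item If $X\red{\mu}Y\red{\nu}Y'$ and $Y$ is transitive, then $X\red{\mu\nu}Y'$.
  \item If $X\red{\mu}Y$ and $X'\red{\nu}Y'$, then $X\times X'\red{\mu\nu}Y\times Y'$ and $X\lex X'\red{\mu\nu}Y\lex Y'$.
  \item Let $X$ be a product of lexicographic products. Give each factor a level in $\{1,\dots,r\}$, so that the levels strictly increase along each lexicographic product. If $L_j$ is the product of the factors of level $j$, then $X\red{1}L_1\lex\dots\lex L_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part~1, let $\varphi\colon\Omega\to Y$ and $\psi\colon\Omega'\to Y'$ be the two reductions, and let $g$ be a uniformly random automorphism of $Y$. Each $x\in\Omega$ satisfies $g\varphi(x)\in\Omega'$ with probability at least $\nu$. So for some $g$ the map $\psi g\varphi$ is defined on at least $\mu\nu|X|$ points. For part~2, take the product of the two maps. For part~3, use the identity map and consider the first level at which a given nontrivial line is nonconstant. Every factor of that level has only constant predecessors, so the component in that factor is a line.
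\end{proof}

Feeding the output of a construction back into it is a classical device; see \cite{ahs,degkm,edel,lu}. The version we need allows outputs on three successive levels.

\begin{proposition}[Recycling]\label{prop:recycle}
Let $K_1,K_2,K_3$ be transitive line systems. If
\[
  K_1\times K_2\times K_3\times\F_3^d\red{\mu}K_1\lex K_2\lex K_3,
\]
then $\Lambda^d\ge3^d\mu$.
\end{proposition}
\begin{proof}
Put $\beta=\Lambda/3$, and let $\delta(X)$ be the largest density of a cap in $X$. For transitive $X$ define
\[
  \val(X)=\sup_{n\ge1,\ e\ge0}\bigl(\beta^{-e}\,\delta(X^n\times\F_3^e)\bigr)^{1/n}>0 .
\]
The fibers of a cap in $X\times Y$ over the points of $X$ are caps in $Y$. Hence $\delta(X\times Y)\le\delta(Y)$. Since also $\delta(\F_3^e)\le\beta^e$, the definition gives
\begin{equation}\label{eq:val-upper}
  \val(X)\le1,\qquad \val(X\times Y)\le\val(Y),\qquad \val(X^k)\le\val(X)^k .
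\end{equation}
Taking the $n$-th power of a reduction and applying Lemma~\ref{lem:rules}(1) shows that
\begin{equation}\label{eq:val-red}
  X\times\F_3^e\red{\nu}Y\quad\Longrightarrow\quad\beta^e\val(X)\ge\nu\val(Y).
\end{equation}
We also have
\begin{equation}\label{eq:val-lex}
  \val(X\lex Y)\ge\val(X)\val(Y).
\end{equation}
Indeed, replacing $(n,e)$ by a multiple does not decrease the expression in the supremum, so we may use the same $n$ for $X$ and $Y$. Lemma~\ref{lem:rules}(3) gives
\[
  (X\lex Y)^n\times\F_3^{e+e'}\red{1}(X^n\times\F_3^e)\lex(Y^n\times\F_3^{e'}),
\]
and a product of two caps is a cap in the system on the right.

Now set $X=K_2\times K_3$, and let $Y_k=K_2\lex K_3\lex\dots\lex K_2\lex K_3$ have $2k$ factors. We claim that
\[
  K_1\times X^k\times\F_3^{dk}\red{\mu^k}K_1\lex Y_k .
\]
For $k=1$ this is the hypothesis. The induction step follows from Lemma~\ref{lem:rules} and
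\[
  (K_1\lex Y_k)\times X\times\F_3^d\red{1}(K_1\times X\times\F_3^d)\lex Y_k\red{\mu}K_1\lex Y_{k+1}.
\]
By \eqref{eq:val-upper}--\eqref{eq:val-lex}, the claim implies
\begin{equation}\label{eq:iterate}
  \beta^{dk}\val(X)^k\ge\mu^k\val(K_1)\val(Y_k).
\end{equation}

To estimate $\val(Y_k)$, give one copy of $Y_k$ the levels $1,\dots,2k$ and a second copy the levels $2,\dots,2k+1$. Lemma~\ref{lem:rules}(3) yields $Y_k\times Y_k\red{1}K_2\lex X\lex\dots\lex X\lex K_3$, with $2k-1$ copies of $X$. Therefore
\[
  \val(Y_k)^2\ge\val(K_2)\val(K_3)\val(X)^{2k}.
\]
Substitute this into \eqref{eq:iterate} and cancel $\val(X)^k$. We obtain $\beta^{dk}\ge c\mu^k$ with $c>0$ independent of $k$. Letting $k\to\infty$ gives $\beta^d\ge\mu$.
\end{proof}

\section{Two Four-Class Alphabets}\label{sec:alphabets}

This section describes the two alphabets to which the converter will be applied. We identify a word in $S^k$ with the set of positions of its $T$'s, and write $123$ for $\{1,2,3\}$. Three sets form a line exactly when no element lies in exactly two of them.

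\begin{definition}[Four-class alphabet]\label{def:four}
A \emph{four-class alphabet} is a line system partitioned into classes $A,B,Z,E$, where $E$ may be empty, subject to two axioms.
\begin{enumerate}
  \item If one entry of a line lies in $Z$, then the other two lie in a common class.
  \item No line has classes $(A,A,E)$ or $(B,B,E)$.
\end{enumerate}
\end{definition}

If $E$ is empty and $A,B,Z$ are caps, this is the extendability condition of \cite{edel,tyrrell}.

\subsection{The Design Alphabet}

Take the classical six-point design
\[
  \mathcal D=\{123,124,135,146,156,236,245,256,345,346\}.
\]
Every pair of points lies in exactly two of its members, and it contains exactly one of any two complementary triples. The other ten triples therefore have the same two properties. The \emph{design alphabet} is the subsystem of $S^6$ in which $A=\mathcal D$, the class $B$ consists of the other ten triples, $Z$ consists of the six $5$-sets, and $E=\{\varnothing\}$. Sets of these kinds also appear inside the family from \cite{degkm} that Lu uses.

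\begin{lemma}[Design alphabet]\label{lem:design}
The design alphabet is a four-class alphabet, and each of its classes is a cap.
\end{lemma}
\begin{proof}
If $(I,I',I'')$ is a line and $|I''|=5$, then $I\mathbin{\triangle}I'$ avoids $I''$ and so has at most one element. The only sizes present are $0,3,5$, so $I=I'$. This proves Axiom~1 and shows that $Z$ is a cap. Axiom~2 holds because two triples of the same class always meet.

In a line of triples, if two are equal then so is the third. If all three are distinct, they have a common pairwise intersection. Its size is $2$, since otherwise they would cover at least seven points. But no pair lies in three triples of one class, so $A$ and $B$ are caps.
\end{proof}

\subsection{The Hill Alphabet}

In $\F_3^4$, let $[J]$ denote the set of vectors whose support is exactly $J$. The \emph{weight} of a vector is the size of its support. Split $[1234]$ into $[1234]^+$ and $[1234]^-$ according to the product of the four entries, and put
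\[
\begin{aligned}
  F_0&=[13]\cup[24]\cup[34], &\quad F_2&=[1]\cup[2]\cup[1234]^+, &\quad C&=[123]\cup[124],\\
  F_1&=[14]\cup[23]\cup[34], &\quad F_3&=[1]\cup[2]\cup[1234]^-, &\quad R&=[3]\cup[4].
\end{aligned}
\]
These sets are closed under negation, with $|F_i|=12$, $|C|=16$ and $|R|=4$. The sets $C$ and $F_i$ are the fibers of Hill's cap over two of its coordinates, as in \cite{holden}.

Define a \emph{sign} $\sigma$ as follows. On $F_0$ it is the product of the two nonzero entries, on $C$ it is the first entry, and on $R$ it is $0$. The values $\pm1$ split each of $F_0$ and $C$ in half. Let $\pi$ be the coordinate permutation $1\mapsto3\mapsto2\mapsto4\mapsto1$. Then
\[
\begin{aligned}
  \pi F_0&=[23]\cup[14]\cup[12], &\quad \pi F_2&=[3]\cup[4]\cup[1234]^+, &\quad \pi C&=[234]\cup[134],\\
  \pi F_1&=[13]\cup[24]\cup[12], &\quad \pi F_3&=[3]\cup[4]\cup[1234]^-, &\quad \pi R&=[1]\cup[2].
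\end{aligned}
\]
The following facts are checked in Appendix~\ref{app:fibers}.

\begin{lemma}[Fiber relations]\label{lem:fibers}
\leavevmode
\begin{enumerate}
  \item The sets $C,F_0,\dots,F_3$ are caps, and so is the set of all vectors of weight one.
  \item There is no zero-sum triple in $F_i\times F_j\times F_k$ for distinct $i,j,k$, in $F_i\times F_i\times C$ for any $i$, in $F_i\times F_i\times R$ for $i\in\{2,3\}$, or in $R\times R\times C$.
  \item If $v,v'$ both lie in $F_0$ or both lie in $C$, and $v+v'\in R$, then $\sigma(v)=-\sigma(v')$.
  \item If $F$ is one of $C\cup R,F_0,\dots,F_3$, then $F+\pi F$ contains no vector of weight one.
\end{enumerate}
\end{lemma}

A point of $S^3\times\F_3^4$ is a pair $(I,v)$ consisting of a \emph{pattern} $I\subseteq\{1,2,3\}$ and a vector $v$. Table~\ref{tab:hill} lists eight types of such points. Let $A$ consist of types $1$--$6$, and let $Z$ consist of types $7$ and $8$. Let $B=\{(I,\pi v):(I,v)\in A\}$, where each point inherits its type, color and sign from $A$. The \emph{Hill alphabet} is the formal disjoint union of $A$, $B$ and $Z$, with $E=\varnothing$. A triple in it is a line when the underlying points form a line of $S^3\times\F_3^4$.

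\begin{table}[!htbp]
\centering
\caption{The classes $A$ and $Z$ of the Hill alphabet}
\label{tab:hill}
\medskip
\begin{tabular}{@{}cccccc@{}}
\toprule
Class & Type & Pattern & Vector & Number of points & Color\\
\midrule
$A$ & 1 & $\{i\}$, $i=1,2,3$ & in $F_i$ & 36 & $T$\\
    & 2 & $123$ & in $C$ & 16 & $T$\\
    & 3 & $12$ or $13$ & in $C$ & 32 & $O$\\
    & 4 & $\varnothing$ & in $F_0$ & 12 & $O$\\
    & 5 & $23$ & in $C$ & 16 & $O$\\
    & 6 & $23$ & in $R$ & 4 & $O$\\
\midrule
$Z$ & 7 & $123$ & of weight one & 8 & none\\
    & 8 & $\{1\}$ & $0$ & 1 & none\\
\bottomrule
\end{tabular}
\end{table}

If the three letters are realized by scalars, then $A$ becomes a subset of $\F_3^7$ with $160$ points of color $T$ and $200$ of color $O$. These are the sizes of the sets $T_0$ and $U$ in \cite{lu}. The class $Z$ becomes the set of twelve points mentioned in the introduction.

\begin{proposition}[Hill alphabet]\label{prop:hill}
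\leavevmode
\begin{enumerate}
  \item The Hill alphabet is a four-class alphabet, and $Z$ is a cap.
  \item For a line inside $A$ or inside $B$, the three colors form a line of $S$. If they are equal, then either the line is trivial, or its points have types in $\{4,5,6\}$ and signs $0,+1,-1$ in some order.
\end{enumerate}
\end{proposition}
\begin{proof}
For part~1, first suppose that two entries of a line lie in $Z$.
\begin{itemize}
  \item If both have type~7, the third has pattern $123$ and weight at most two. So it has type~7, and the line is trivial by Lemma~\ref{lem:fibers}(1).
  \item If they have types $7$ and $8$, the third has pattern $\{1\}$ and weight one. There is no such point.
  \item If both have type~8, the third has vector $0$, and the line is trivial.
\end{itemize}
It remains to exclude a line through a point of $Z$, a point $(I,v)\in A$ and a point $(I',v')\in B$. If the first point has type~7, then $I=I'$ and $v+v'$ has weight one, contrary to Lemma~\ref{lem:fibers}(4). If it has type~8, then $v'=-v$. Moreover the element $1$ lies in both or neither of $I,I'$, and these patterns share no other element. We distinguish cases by the weight of $v$.
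\begin{itemize}
  \item Weight one or four forces $\{I,I'\}=\{\{2\},\{3\}\}$, but $F_2\cap\pi F_3=F_3\cap\pi F_2=\varnothing$.
  \item Weight two forces $I=I'\in\{\varnothing,\{1\}\}$, but $F_0\cap\pi F_0=F_1\cap\pi F_1=\varnothing$.
  \item Weight three is impossible because $C\cap\pi C=\varnothing$.
\end{itemize}

For part~2 it suffices to treat $A$. Apart from type~6, the argument is that of Holden's reflection lift \cite{holden}. Add a new element $0$ to the pattern of every point of color $O$. Each pattern becomes an odd subset of $\{0,1,2,3\}$. The singleton $\{i\}$ carries the vectors of $F_i$, the triple $023$ carries $C\cup R$, and the other triples carry $C$.

Take a line whose colors are equal or are a permutation of $(T,T,O)$. Then no element lies in exactly two of the enlarged patterns. If two of these patterns are triples, their intersection lies in the third, which is thus a triple too. All three are then equal, since otherwise some element is omitted by exactly one of them. If exactly one pattern is a triple, the two singletons coincide and lie in it. So there are three cases.
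\begin{itemize}
  \item The patterns are distinct singletons. This is excluded by Lemma~\ref{lem:fibers}(2).
  \item The patterns are $\{i\},\{i\}$ and a triple containing $i$. By Lemma~\ref{lem:fibers}(2), the third vector lies in $R$, the triple is $023$, and $i=0$. All three colors are $O$, and Lemma~\ref{lem:fibers}(3) gives the signs.
  \item The patterns are equal, and hence so are the colors. By Lemma~\ref{lem:fibers}(1,2), a nontrivial line has pattern $023$, one vector in $R$ and two in $C$. Again Lemma~\ref{lem:fibers}(3) gives the signs.
\end{itemize}
In no case do the colors $(T,T,O)$ occur.
\end{proof}

The exceptional lines in part~2 will be removed by restricting the signs to a cap. We use the following one, constructed in Appendix~\ref{app:onezero}.

\begin{lemma}[One-zero words]\label{lem:onezero}
For each $n\ge1$ there is a cap $\mathcal C_n\subseteq\F_3^n$ of size at least $n2^{n-1}/6$ in which every word has exactly one zero.
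\end{lemma}

\section{Converting Four Classes into Two Colors}\label{sec:converter}

Let $\mathcal A$ be a four-class alphabet. A \emph{unit} is a point $(x,u,s)$ of $\mathcal A\times S\times\F_3$ that fits one of the rows of Table~\ref{tab:converter}. The table assigns to it a first output $y_1$ and, except in row~8, a second output $y_2$. Each of the eight combinations of a class and a letter $u$ occurs in exactly one row.

\begin{table}[!htbp]
\centering
\caption{The converter}
\label{tab:converter}
\medskip
\begin{tabular}{@{}cccccc@{}}
\toprule
Row & Class of $x$ & $u$ & $s$ & $y_1$ & $y_2$\\
\midrule
1 & $A$ & $T$ & $\pm1$ & $O$ & $T$\\
2 & $Z$ & $O$ & $\pm1$ & $O$ & $T$\\
3 & $B$ & $O$ & $\pm1$ & $O$ & $O$\\
4 & $E$ & $T$ & $\pm1$ & $O$ & $O$\\
\midrule
5 & $B$ & $T$ & $0$ & $T$ & $T$\\
6 & $A$ & $O$ & $0$ & $T$ & $O$\\
7 & $E$ & $O$ & $0$ & $T$ & $O$\\
8 & $Z$ & $T$ & $\pm1$ & $T$ & none\\
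\bottomrule
\end{tabular}
\end{table}

We say that an output is \emph{consistent} on a triple of units if it is absent from all three, or if it is present in all three and its values form a line of $S$. An output that is absent from all three also counts as constant.

\begin{lemma}[Converter]\label{lem:converter}
On every line of units, $y_1$ is consistent. If $y_1$ is constant, then $y_2$ is consistent. If both are constant, then the three rows are equal or are a permutation of $(6,7,7)$.
\end{lemma}
\begin{proof}
Suppose that one of the units lies in row~8. The other two have the same class by Axiom~1, and the same letter $u$ because $(T,T,O)$ is not a line. So they lie in the same row.

Assume that two units come from rows 5--8 and one from rows 1--4. By the last remark, row~8 does not occur. The scalars are then $0,0,\pm1$, which do not sum to zero. Hence $y_1$ is consistent.

Let $y_1=T$ on all three units. If one lies in row~8, the other two lie in a common row, and the scalars force it to be row~8. If none does, then $y_2=u$, which is consistent.

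Let $y_1=O$ on all three units, and assume that two come from rows 1--2 and one from rows 3--4. Row~2 cannot occur, by Axiom~1, because these two groups of rows share no class. The rows $(1,1,3)$ are excluded by $u$, and $(1,1,4)$ by Axiom~2. Hence $y_2$ is consistent.

Finally let both outputs be constant. The rows $(1,1,2)$ and $(3,4,4)$ are excluded by $u$. The rows $(1,2,2)$ are excluded by Axiom~1, and $(3,3,4)$ and $(6,6,7)$ by Axiom~2. The only remaining nonconstant possibility is $(6,7,7)$.
\end{proof}

We call the units over our two alphabets \emph{Hill units} and \emph{design units}. Some of them receive a third output $y_3$:
\begin{itemize}
  \item for a Hill unit of class $A$ or $B$, it is the color of $x$;
  \item for a design unit, it is $T$ in row~6 and $O$ in row~7.
\end{itemize}
No other unit has a third output.

\begin{proposition}[Recovery of a unit]\label{prop:unit}
Consider a line of Hill units or of design units. Each of $y_1,y_2,y_3$ is consistent provided that the preceding outputs are constant. If all three are constant, then either the line is trivial, or it consists of Hill units with types in $\{4,5,6\}$ and signs $0,+1,-1$ in some order.
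\end{proposition}
\begin{proof}
By Lemma~\ref{lem:converter} we may assume that $y_1$ and $y_2$ are constant. The rows $(6,7,7)$ can occur only for design units, and there $y_3$ gives the nonconstant line $(T,O,O)$. Otherwise the rows are equal. Then the classes and the letters $u$ agree. So do the scalars, since $\{0\}$ and $\{\pm1\}$ are caps. Lemma~\ref{lem:design} and Proposition~\ref{prop:hill} now give the remaining assertions.
\end{proof}

\section{Pooling and Growth Rate}\label{sec:pool}

We now take many units with prescribed statistics and pool their outputs level by level.

Fix an integer $n\ge1$ and nonnegative integers $a_i,b_i,g_i$ for $1\le i\le8$. Here $a_i$ and $b_i$ count the Hill units and the design units in row $i$, and $g_i$ counts the Hill units of type $i$. We require
\begin{equation}\label{eq:consistent}
\begin{gathered}
  a_4=a_7=0,\qquad g_1+\dots+g_6=a_1+a_3+a_5+a_6,\\
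  g_7+g_8=a_2+a_8,\qquad g_4+g_5=(n-1)g_6 .
\end{gathered}
\end{equation}
Put $N=\sum a_i$ and $M=\sum b_i$. These counts determine five compositions:
\begin{itemize}
  \item $q$, that of the $3N$ pattern letters of the Hill units;
  \item $p$, that of the other $N+7M$ input letters, namely all letters $u$ and the six letters of $x$ in each design unit;
  \item $c_j$ for $j=1,2,3$, that of the outputs $y_j$.
\end{itemize}
For nonnegative numbers with sum $k$, write $H(k_1,\dots,k_r)=\sum_i k_i\ln(k/k_i)$, omitting zero entries. By Stirling's formula, the multinomial coefficient with parts $mk_1,\dots,mk_r$ equals $\exp\bigl(mH(k_1,\dots,k_r)+o(m)\bigr)$ as $m\to\infty$.

\begin{proposition}[Bound from balanced counts]\label{prop:count}
Suppose that \eqref{eq:consistent} holds, that $c_2+c_3=p$, and that $f=(f_T,f_O)=q-c_1$ has nonnegative entries. Then
\[
  7N\ln\Lambda\ \ge\ \Phi_1+\dots+\Phi_7-H(q)-H(p),
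\]
where
\begin{align*}
  \Phi_1&=H(f)+f_O\ln2,\\
  \Phi_2&=H(a_1,\dots,a_8)+(a_1+a_2+a_3+a_8)\ln2,\\
  \Phi_3&=H(g_1,g_2,g_3,ng_6)+g_1\ln36+g_2\ln16+g_3\ln32,\\
  \Phi_4&=H(g_4,g_5)+g_4\ln12+g_5\ln16+g_6\ln(2n/3),\\
  \Phi_5&=H(g_7,g_8)+g_7\ln8,\\
  \Phi_6&=H(b_1,\dots,b_8)+(b_1+b_2+b_3+b_4+b_8)\ln2,\\
  \Phi_7&=(b_1+b_3+b_5+b_6)\ln10+(b_2+b_8)\ln6 .
\end{align*}
\end{proposition}
\begin{proof}
Let $m\ge1$. Consider sequences of $mN$ Hill units followed by $mM$ design units, with row counts $ma_i$ and $mb_i$ and type counts $mg_i$. The signs of the Hill units of types $4,5,6$, read in order, form a \emph{sign word} of length $mng_6$. Let $\Omega$ be the set of sequences whose sign word lies in the cap $(\mathcal C_n)^{mg_6}$.

Although $A$ and $B$ have underlying points in common in the Hill alphabet, the pair $(u,s)$ tells these two classes apart. So a unit is determined by its letters and ternary coordinates. After reordering these, we may regard $\Omega$ as a subset of the transitive system
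\[
  X=\W(mq)\times\W(mp)\times\F_3^{m(5N+M)} .
\]

\emph{Recovery.} Put $K_j=\W(mc_j)$. Reading the outputs $y_j$ in order defines a map $\Omega\to K_j$. Take a line in $\Omega$, and suppose that its output words before level $j$ are constant. By Proposition~\ref{prop:unit} and induction on $j$, the output $y_j$ is present at the same positions in all three sequences and is consistent at each of them. Hence the three words at level $j$ form a line of $K_j$.

Suppose that the output words are constant at all three levels. At each position, the three units are then equal, or they have types in $\{4,5,6\}$ and signs $0,+1,-1$. So the three sign words are read from the same positions and sum to zero. As they lie in a cap, they are equal. The second alternative therefore never occurs, and the line is trivial. We have proved
\begin{equation}\label{eq:second}
  X\red{|\Omega|/|X|}K_1\lex K_2\lex K_3 .
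\end{equation}

\emph{Supplying the inputs.} We have $f_T+f_O=3N-(N+M)=2N-M$. In $K_1\times K_2\times K_3\times\F_3^{7mN}$, keep the points that have exactly $mf_T$ zeros among their first $m(2N-M)$ ternary coordinates. Color these coordinates by $0\mapsto T$ and $\pm1\mapsto O$, and append the result to the word in $K_1$. This gives a word in $\W(mq)$. Concatenate the words in $K_2$ and $K_3$ to get a word in $\W(mp)$, and retain the other $m(5N+M)$ coordinates. This map sends lines to lines, and its fibers are caps. Thus
\begin{equation}\label{eq:first}
  K_1\times K_2\times K_3\times\F_3^{7mN}\red{\mu}X,\qquad
  \mu=\frac{|\W(mf)|\,2^{mf_O}}{3^{m(2N-M)}} .
\end{equation}
Compose \eqref{eq:first} with \eqref{eq:second} by Lemma~\ref{lem:rules}(1). Proposition~\ref{prop:recycle} then gives
\begin{equation}\label{eq:finite}
  \Lambda^{7mN}\ \ge\ \frac{|\W(mf)|\,2^{mf_O}\,|\Omega|}{|\W(mq)|\,|\W(mp)|}.
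\end{equation}

\emph{Counting.} The first two factors in the numerator contribute $\Phi_1$ to the exponential rate in $m$. We build a member of $\Omega$ in the following steps.
\begin{itemize}
  \item Choose the rows of the Hill units and their nonzero scalars $s$. This contributes $\Phi_2$.
  \item Among the Hill units of class $A$ or $B$, choose those of types $1$, $2$ and $3$, and choose their points. This contributes $\Phi_3$ and leaves $mng_6$ positions.
  \item Choose the sign word on these positions, in at least $(n/6)^{mg_6}2^{m(g_4+g_5)}$ ways. Each zero gives $4$ choices of a point. Divide the nonzero positions between types $4$ and $5$, which have $6$ and $8$ points of each sign. This contributes at least $\Phi_4$.
  \item Choose the types and points of the Hill units of class $Z$. This contributes $\Phi_5$.
  \item Choose the rows and scalars of the design units, and then their points. This contributes $\Phi_6+\Phi_7$.
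\end{itemize}
Take logarithms in \eqref{eq:finite}, divide by $m$, and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Appendix~\ref{app:certificate} gives counts with $N=6412$, $M=1000$ and $n=257$ that satisfy the hypotheses of Proposition~\ref{prop:count}. They yield
\[
  44884\ln\Lambda\ \ge\ 36202.01 .
\]
Since $\ln2.2402<0.8065652$, we have $44884\ln2.2402<36201.88$. Hence $\Lambda>2.2402$.
\end{proof}

\appendix

\section{The Integer Counts for Theorem~\ref{thm:main}}\label{app:certificate}

Take $n=257$ and the counts in Table~\ref{tab:counts}. They are a rounded approximate maximizer of the bound in Proposition~\ref{prop:count}; the proof does not need them to be optimal.

\begin{table}[!htbp]
\centering
\caption{Row counts and type counts}
\label{tab:counts}
\medskip
\begin{tabular}{@{}lrrrrrrrrr@{}}
\toprule
$i$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & Sum\\
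\midrule
$a_i$ & 2194 & 109 & 1596 & 0 & 1380 & 1003 & 0 & 130 & 6412\\
$b_i$ & 243 & 132 & 177 & 22 & 153 & 106 & 9 & 158 & 1000\\
$t_i=a_i+b_i$ & 2437 & 241 & 1773 & 22 & 1533 & 1109 & 9 & 288 & 7412\\
\midrule
$g_i$ & 3094 & 356 & 924 & 1332 & 460 & 7 & 161 & 78 & 6412\\
\bottomrule
\end{tabular}
\end{table}

The last three equations in \eqref{eq:consistent} hold, with common values $6173$, $239$ and $1792$. Tables~\ref{tab:hill} and~\ref{tab:converter} give the following compositions.
\begin{center}
\small
\begin{tabular}{@{}clll@{}}
\toprule
 & Length & Number of $T$'s & Composition\\
\midrule
$q$ & $3N$ & $g_1+g_8+2(g_3+g_5+g_6)+3(g_2+g_7)$ & $(7505,11731)$\\
$p$ & $N+7M$ & $t_1+t_4+t_5+t_8+3(b_1+b_3+b_5+b_6)+5(b_2+b_8)$ & $(7767,5645)$\\
$c_1$ & $N+M$ & $t_5+t_6+t_7+t_8$ & $(2939,4473)$\\
$c_2$ & $N+M-t_8$ & $t_1+t_2+t_5$ & $(4211,2913)$\\
$c_3$ & $g_1+\dots+g_6+b_6+b_7$ & $g_1+g_2+b_6$ & $(3556,2732)$\\
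\bottomrule
\end{tabular}
\end{center}
Thus $c_2+c_3=p$ and $f=(4566,7258)$. Table~\ref{tab:values} evaluates the nine terms of Proposition~\ref{prop:count}, each rounded downward.

\begin{table}[!htbp]
\centering
\caption{Lower bounds for the nine terms}
\label{tab:values}
\medskip
\begin{tabular}{@{}llr@{}}
\toprule
Term & Expression & Lower bound\\
\midrule
$\Phi_1$ & $H(4566,7258)+7258\ln2$ & $12917.48$\\
$\Phi_2$ & $H(2194,109,1596,1380,1003,130)+4029\ln2$ & $12296.60$\\
$\Phi_3$ & $H(3094,356,924,1799)+3094\ln36+356\ln16+924\ln32$ & $22402.51$\\
$\Phi_4$ & $H(1332,460)+1332\ln12+460\ln16+7\ln(514/3)$ & $5641.96$\\
$\Phi_5$ & $H(161,78)+161\ln8$ & $485.73$\\
$\Phi_6$ & $H(243,132,177,22,153,106,9,158)+732\ln2$ & $2367.96$\\
$\Phi_7$ & $679\ln10+290\ln6$ & $2083.06$\\
$-H(q)$ & $-H(7505,11731)$ & $-12865.37$\\
$-H(p)$ & $-H(7767,5645)$ & $-9127.92$\\
\midrule
Sum & & $36202.01$\\
\bottomrule
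\end{tabular}
\end{table}

\section{Support Checks in Four Dimensions}\label{app:fibers}

We prove Lemma~\ref{lem:fibers} from two observations.
\begin{itemize}
  \item \textbf{Supports.} If $v,v'$ have supports $J,J'$, then the support of $v+v'$ contains $J\mathbin{\triangle}J'$ and is contained in $J\cup J'$. So in a zero-sum triple no coordinate lies in exactly one support. If the three supports are equal, the triple is trivial.
  \item \textbf{Parity.} If $v,v'\in[1234]$, then $v+v'$ is nonzero exactly where $v$ and $v'$ agree. Its weight is therefore even exactly when $v$ and $v'$ have the same product of entries.
\end{itemize}

\paragraph{Part 1.}
Consider a nontrivial zero-sum triple of vectors of equal weight. Its supports must be distinct, and each coordinate they cover must be covered at least twice. This is impossible for vectors of weight one. It is impossible in $C$, which has only two supports, and in $F_0$ and $F_1$, whose three supports form a path. In $F_2$ or $F_3$, a triple with exactly two vectors of full support violates parity, and a triple with exactly one covers coordinate~$3$ only once.

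\paragraph{Part 2.}
Three distinct indices include either $0$ and $1$, or $2$ and $3$.

Every support in $F_0$ meets every support in $F_1$, so $F_0+F_1$ contains no vector of weight four. A sum of weight one arises only from two vectors in $[34]$, and then lies in $[3]\cup[4]$. Hence $F_0+F_1$ avoids $F_2\cup F_3$.

A vector of $F_2+F_3$ has odd weight, has weight at least three, or has support inside $12$, according as two, one or none of the summands have full support. Hence $F_2+F_3$ avoids $F_0\cup F_1$.

For $i\in\{0,1\}$, a support occurring in $F_i+F_i$ lies inside $134$, lies inside $234$, or equals $1234$. So it is not $123$ or $124$. For $i\in\{2,3\}$, such a support has even size, contains $134$ or $234$, or lies inside $12$. So it is not $123$, $124$, $3$ or $4$. Finally, the vectors of $R+R$ have weight at most two.

\paragraph{Part 3.}
The supports of $v$ and $v'$ have equal size and differ in at most one element, so they are equal. The two vectors agree at one coordinate of this support, which is $3$ or $4$, and are opposite at the others. This reverses the product of the two nonzero entries in $F_0$, and the first entry in $C$.

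\paragraph{Part 4.}
No two weights occurring in $F\cup\pi F$ differ by exactly one. A sum of weight one would therefore require equal supports. The only support shared by $F$ and $\pi F$ is $1234$, for $F=F_2$ or $F=F_3$. In that case the sum has even weight by parity. \qed

\section{A Dense Cap of One-Zero Words}\label{app:onezero}

We prove Lemma~\ref{lem:onezero}. The construction is a one-pivot form of the matchings in \cite[Appendix~C]{lu}. Linear independence over $\F_2$ was used earlier for related hypercube problems by Ellis, Ivan and Leader \cite{eil} and by Grebennikov and Marciano \cite{gm}.

\paragraph{The acceptance rule.}
Let $w_1,\dots,w_n$ be infinite sequences of independent fair bits. For $I\subseteq\{1,\dots,n\}$, let $\rho(I)$ be the least $k\ge0$ such that the sequences $w_i$ with $i\in I$, truncated to their first $k$ bits, are linearly independent over $\F_2$. Almost surely all these numbers are finite. Write $I+i$ for $I\cup\{i\}$. Consider a word whose only zero is at position $i$ and whose entries $+1$ occupy the set $I$. We accept it if
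\[
  \rho(I+i)=\rho(I)+1 .
\]

\paragraph{The acceptance probability.}
Put $h=|I|$, and condition on the sequences indexed by $I$. The word is accepted exactly when the first $\rho(I)$ bits of $w_i$ are a linear combination of the truncated sequences, necessarily a unique one, and the next bit violates this relation. This has probability $2^{h-\rho(I)-1}$.

Now reveal the sequences indexed by $I$ one bit position at a time. While their rank is $h-\ell$, a new position fails to raise it with probability $2^{-\ell}$. The total number of failures is $\rho(I)-h$, a sum of independent geometric variables. Hence
\[
  \mathbb E\,2^{h-\rho(I)}=\prod_{\ell=1}^{h}\frac{1-2^{-\ell}}{1-2^{-\ell-1}}=\frac{1/2}{1-2^{-h-1}}>\frac12 .
\]
So each word is accepted with probability greater than $1/4$. Fix an outcome in which at least a quarter of the $n2^{n-1}$ words are accepted. Sort the accepted words by their coordinate sum in $\F_3$ and discard a smallest of the three classes. The remaining set $\mathcal C_n$ has the required size.

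\paragraph{The cap property.}
Suppose that $\mathcal C_n$ contains a nontrivial line. The three coordinate sums add to zero and take at most two values, so they are equal. If two of the words had their zero in the same position, the line would be trivial. So the zeros lie in distinct positions $i,j,k$. The words agree elsewhere, and each of these three positions carries the values $0,+1,-1$.

Since the coordinate sums are equal, the three words have equally many entries $+1$ in $\{i,j,k\}$, namely one each. The map from the position of the zero to the position of this $+1$ is thus a $3$-cycle, say $i\mapsto j\mapsto k\mapsto i$. Let $I$ be the common set of positions of $+1$ outside $\{i,j,k\}$. Acceptance gives
\begin{equation}\label{eq:cycle}
  \rho(I+i+j)=\rho(I+j)+1,\quad
  \rho(I+j+k)=\rho(I+k)+1,\quad
  \rho(I+k+i)=\rho(I+i)+1 .
\end{equation}

Let $V_\ell$ be the quotient of $\F_2^\ell$ by the span of the truncated sequences indexed by $I$. Rotate the labels so that $r=\rho(I+j)$ is the largest of $\rho(I+i),\rho(I+j),\rho(I+k)$. Then $w_i,w_j,w_k$ have nonzero images in $V_r$. By the first equation in \eqref{eq:cycle}, the images of $w_i$ and $w_j$ are dependent, and over $\F_2$ this makes them equal. They are then also equal in $V_\ell$ for all $\ell\le r$, so $\rho(I+i)=r$. In the same way, the third equation shows that $w_k$ and $w_i$ have the same image in $V_r$ and that $\rho(I+k)=r$.

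By \eqref{eq:cycle}, the three images in $V_{r+1}$ are now pairwise distinct. They lie over a single point of $V_r$, but the natural map $V_{r+1}\to V_r$ is two-to-one. This contradiction completes the proof. \qed

\end{document}
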